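\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\e}{\mathbf{e}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Long time stability of plane waves for the filamentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\quad The filamentation equation
\[
\partial_tu=\partial_x\Pi\big(|u|^2Du-u|D||u|^2-\sigma|u|^2u\big),\qquad \sigma\in\{0,1\},
\]
describes small waves on a vorticity interface. Constantin, Dritschel and Germain proved that
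its plane wave $e^{ikx}$ is orbitally stable when $k\le 1+\sigma$. We prove orbital stability
for every $k\geq1$. It holds in the energy space, for all time, and for global weak solutions.
We then show that a perturbation of size $\delta$ in $H^s$, $s>\frac32$, keeps its regularity
and its size during a time of order $\delta^{-2}$. The same bound holds for co-periodic
perturbations of the Stokes waves of the super compact Zakharov equation, uniformly in their
amplitude.\\

\noindent\textbf{Keywords}\quad Filamentation equation, Szeg\H{o} projector, plane waves,
orbital stability, normal form, modified energy

\tableofcontents

\section{Introduction}
Let $\T=\R/2\pi\mathbb Z$ carry its normalized measure. Put $D=-i\partial_x$ and
$\e_n(x)=e^{inx}$. For $\kappa\geq1$, let $\Pi_\kappa$ be the orthogonal projector onto the
Fourier modes $n\geq\kappa$, and let $\Pi=\Pi_1$. We write $L^2_+=\Pi L^2(\T)$ and
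$H^s_+=H^s\cap L^2_+$, with $\|f\|_{H^s}^2=\sum_{n\geq1}n^{2s}|f_n|^2$. This paper concerns
the filamentation equation
\begin{equation}\label{F}
\partial_tu=\partial_x\,\mathcal C_\sigma[u],\qquad
\mathcal C_\sigma[u]=\Pi\big(|u|^2Du-u|D||u|^2-\sigma|u|^2u\big),\qquad u(t)\in L^2_+ .
\end{equation}
The value $\sigma=0$ corresponds to a periodic planar interface, and $\sigma=1$ to a zonal
interface on the sphere.

\subsection{Motivation}
Dritschel \cite{Dr} derived \eqref{F} from the two-dimensional Euler equations as a model for
the onset of filamentation. Biello and Hunter \cite{BH} found the case $\sigma=0$ as the cubic
normal form of the Burgers--Hilbert equation. Constantin, Dritschel and Germain \cite{CDG}
obtained local strong solutions, global weak solutions and traveling waves. Simulations
\cite{DCG} show smooth waves steepening and breaking. This raises the question of which
coherent motions persist, and for how long they stay smooth.

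The basic coherent motions are the plane waves
\[
\Psi_k(t)=e^{ik(k-\sigma)t}\,\e_k,\qquad k\geq1 .
\]
Other amplitudes are obtained by the symmetry $u\mapsto\lambda u(\lambda^2t)$. It is shown in
\cite[Section 6.2]{CDG} that $\Psi_k$ is orbitally stable for $k\leq1+\sigma$. The argument
uses the quadratic conservation laws. It works because $k$ is then the lowest mode that can
exchange mass. For larger $k$, these laws allow a transfer to the sidebands $k\pm j$, as in
the Benjamin--Feir instability. Cacchi\`o \cite{Ca} studies the traveling waves that
bifurcate from single modes. To our knowledge, the nonlinear stability of $\Psi_k$ has
remained open for all $k>1+\sigma$.

A second question is the lifespan of smooth perturbations. Equation \eqref{F} is quasilinear,
and a perturbation of $\Psi_k$ obeys an equation with quadratic terms. For data of size
$\delta$, the natural time scale of a direct energy estimate is therefore $\delta^{-1}$.

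\subsection{Main results}
The energy of \eqref{F} is, up to a constant factor,
\begin{equation}\label{E}
E(u)=\sum_{\kappa>\sigma}\|\Pi_\kappa u\|_{L^4}^4 .
\end{equation}
We measure distances in the energy space by
\[
\mathcal N(v)=\|v\|_{L^2}^2+E(v).
\]
Admissible solutions are defined in Section \ref{recall}. They include the strong solutions
and the global weak solutions of \cite{CDG}.

\begin{theorem}\label{T1}
Let $\sigma\in\{0,1\}$ and $k\geq1$. There are $r_k,C_k>0$ such that every admissible solution
of \eqref{F} with $\mathcal N(u(0)-\e_k)\leq r_k$ satisfies, at all times,
\[
\inf_{\theta\in\R}\mathcal N\big(e^{-i\theta}u(t)-\e_k\big)\leq C_k\,\mathcal N\big(u(0)-\e_k\big).
\]
\end{theorem}

\noindent So no plane wave has a sideband instability, and the estimate survives a possible
loss of smoothness. The second result shows that smoothness is kept for a long time. It covers
the whole range of regularity of the local theory in \cite{CDG}.

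\begin{theorem}\label{T2}
Let $\sigma\in\{0,1\}$, $k\geq1$ and $s>\frac32$. There are $\delta_0,c,K>0$ with the following
property. If $u_0\in H^s_+$ and $\|u_0-\e_k\|_{H^s}=\delta\in(0,\delta_0)$, then the $H^s$
solution of \eqref{F} with datum $u_0$ exists for $|t|\leq c\delta^{-2}$, and
\[
\sup_{|t|\leq c\delta^{-2}}\ \inf_{\theta\in\R}\|u(t)-e^{i\theta}\e_k\|_{H^s}\leq K\delta .
\]
\end{theorem}

\noindent Adding the dispersion of gravity waves to \eqref{F} gives
\begin{equation}\label{Z}
\partial_tu=i\gamma|D|^{1/2}u+\partial_x\,\mathcal C_0[u],\qquad\gamma\geq0 .
\end{equation}
After reversing time, this is the super compact Zakharov equation of Dyachenko, Kachulin and
Zakharov \cite{DKZ}. Its Stokes wave of any amplitude and wavelength can be rescaled to
$e^{i(1+\gamma)t}\e_1$. Small amplitudes correspond to large $\gamma$.

\begin{theorem}\label{T3}
Let $s>\frac32$. There are $\delta_0,c,K>0$, independent of $\gamma\geq0$, with the following
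property. If $u$ is a smooth solution of \eqref{Z} on an interval $I\ni0$ and
$\|u(0)-\e_1\|_{H^s}=\delta\in(0,\delta_0)$, then
\[
\inf_{\theta\in\R}\|u(t)-e^{i\theta}\e_1\|_{H^s}\leq K\delta
\qquad\text{for all }t\in I\text{ with }|t|\leq c\delta^{-2}.
\]
\end{theorem}

\begin{rem}
The constants in Theorems \ref{T1} and \ref{T2} depend on $k$. We do not prove that the time
$\delta^{-2}$ is optimal, and we do not decide whether smooth perturbations eventually break.
\end{rem}

\noindent Theorem \ref{T1} follows the classical Lyapunov method \cite{GSS}. At a plane wave
the two quadratic conservation laws have parallel gradients, so one Lagrange multiplier is
free. We find one value of it that makes all the sideband blocks positive at once.

For Theorem \ref{T2}, we control the low modes by conservation laws and remove by a normal
form only the cubic terms that involve high modes. This scheme is due to Sun \cite{Su}, for
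the semilinear NLS-Szeg\H{o} equation; see also Faou, Gauckler and Lubich \cite{FGL} for plane
waves of NLS. Here a normal form transformation would lose a derivative. We use instead the
modified energy method of Hunter, Ifrim, Tataru and Wong \cite{HITW}. Castro, C\'ordoba and
Zheng \cite{CCZ} applied that method near small traveling waves of the Burgers--Hilbert
equation.

Section \ref{recall} collects the facts we need about \eqref{F}. Theorems \ref{T1}, \ref{T2}
and \ref{T3} are proved in Sections \ref{orbital}, \ref{long} and \ref{comparison}. Two
determinants are computed in the Appendix.

\section{The filamentation equation}\label{recall}
\subsection{Conservation laws and solutions}
Write $u=\sum_{n\geq1}a_n\e_n$. As shown in \cite{BH,CDG}, equation \eqref{F} reads
\begin{equation}\label{Fourier}
\dot a_{n_4}=in_4\sum_{n_1+n_2=n_3+n_4}\mu\,a_{n_1}a_{n_2}\bar a_{n_3},\qquad
\mu=\min(n_1,n_2,n_3,n_4)-\sigma .
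\end{equation}
The number $\mu$ counts the integers $\kappa>\sigma$ that are at most equal to each $n_i$.
Hence $E(u)=\sum\mu\,a_{n_1}a_{n_2}\bar a_{n_3}\bar a_{n_4}$. Strong solutions conserve $E$ and
\[
P(u)=\sum_{n\geq1}|a_n|^2,\qquad M(u)=\sum_{n\geq1}\frac{|a_n|^2}{n}.
\]
When $\sigma=1$ they also conserve $a_1$.

\begin{theorem}[Constantin--Dritschel--Germain {\cite[Sections 3, 4]{CDG}}]\label{known}
If $s>\frac32$ and $u_0\in H^s_+$, then \eqref{F} has a unique local solution, continuous with
values in $H^s_+$, on an interval whose length depends only on $\|u_0\|_{H^s}$. If $u_0\in L^2_+$
has finite energy, then \eqref{F} has a global weak solution. It is a limit in $L^2$, locally
uniformly in time, of Galerkin approximations.
\end{theorem}

\noindent We call a weak solution \emph{admissible} if it is continuous with values in $L^2_+$,
conserves $P$, $M$ and $\sigma a_1$, and satisfies $E(u(t))\leq E(u(0))$. The weak solutions of
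Theorem \ref{known} are admissible. Indeed, the Galerkin systems conserve all these quantities,
and $E$ is lower semicontinuous on $L^2_+$ by Fatou's lemma. The energies of the truncated data
tend to $E(u_0)$, by the M.~Riesz theorem and dominated convergence in \eqref{E}.

\subsection{Weighted norms}
Let $m$ be a real sequence of polynomial growth. For a smooth solution, symmetrizing
\eqref{Fourier} gives
\begin{equation}\label{weighted}
\frac{d}{dt}\sum_n\frac{m(n)}{n}|a_n|^2
=\frac12\Im\sum_{n_1+n_2=n_3+n_4}\Delta m\;\mu\,a_{n_1}a_{n_2}\bar a_{n_3}\bar a_{n_4},
\end{equation}
where $\Delta m=m(n_1)+m(n_2)-m(n_3)-m(n_4)$. We set $\|f\|_W=\sum n|f_n|$. For $s>\frac32$ we
have $\|f\|_W\lesssim\|f\|_{H^s}$. The next lemma is the estimate behind the local theory
of \cite{CDG}.

\begin{lem}\label{quartic}
Let $s>0$, and assume $|m(n)-m(n')|\lesssim\max(n,n')^{2s}|n-n'|$. Then
\[
\sum_{n_1+n_2=n_3+n_4}|\Delta m|\,\mu\,|f_{n_1}f_{n_2}f_{n_3}f_{n_4}|
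\lesssim\|f\|_W^2\|f\|_{H^s}^2 .
\]
\end{lem}

\begin{proof}
Order the indices as $N_1\geq N_2\geq N_3\geq N_4$. Then $N_1+N_4=N_2+N_3$, so $N_1\leq2N_2$ and
\[
|\Delta m|\leq|m(N_1)-m(N_2)|+|m(N_3)-m(N_4)|\lesssim N_1^sN_2^sN_3 .
\]
Since $\mu\leq N_4$, the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\noindent Identity \eqref{weighted} also holds for the Galerkin systems. With $m(n)=n^{2r+1}$
and $r$ arbitrary, the lemma shows that a solution with smooth datum stays smooth as long as
its $H^s$ norm is bounded for one $s>\frac32$.

\section{Orbital stability of the plane wave $\e_k$}\label{orbital}
Assume first that $k=\sigma=1$. Then $a_1$ is constant and does not appear in $E$. Moreover
$\|u-a_1\e_1\|_{L^2}^2\leq2(P-M)$, and $P-M\leq\|u(0)-\e_1\|_{L^2}^2$. This proves Theorem
\ref{T1} in that case. From now on,
\[
\ell:=k-\sigma\geq1 .
\]

\subsection{The Lyapunov functional}
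Set $\tau=k$ if $k>2\sigma$. In the remaining case $(k,\sigma)=(2,1)$, set $\tau=1$. In both
cases $0<\tau<2\ell$. Define
\[
\mathcal F(u)=E(u)-(2\ell+\tau)P(u)+k\tau M(u)+2\sigma\ell|a_1|^2 .
\]
This functional is invariant under phase rotations. Every admissible solution satisfies
$\mathcal F(u(t))\leq\mathcal F(u(0))$.

Let $u=\e_k+v$. For $\kappa\leq k$ and $w=\Pi_\kappa v$, we have
\[
\|\e_k+w\|_{L^4}^4=1+4\Re v_k+4\|w\|_{L^2}^2+2\Re\int\bar\e_k^2w^2
+4\int|w|^2\Re(\bar\e_kw)+\|w\|_{L^4}^4 .
\]
Sum over the $\ell$ values $\sigma<\kappa\leq k$. The linear term $4\ell\Re v_k$ cancels the one
coming from $P$ and $M$. We obtain
\begin{equation}\label{expansion}
\mathcal F(\e_k+v)-\mathcal F(\e_k)=\mathcal F_2(v)+\mathcal F_3(v)+E(v),
\end{equation}
where
\[
\mathcal F_3(v)=4\sum_{\sigma<\kappa\leq k}\int|\Pi_\kappa v|^2\Re(\bar\e_k\Pi_\kappa v)
\]
and
\begin{align*}
\mathcal F_2(v)={}&4\ell(\Re v_k)^2+\sigma(k-1)\tau|v_1|^2+\sum_{j\geq1}\alpha_j|v_{k+j}|^2\\
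&+\sum_{1\leq j<\ell}\Big(\beta_j|v_{k-j}|^2+4(\ell-j)\Re(v_{k+j}v_{k-j})\Big).
\end{align*}
The coefficients are
\begin{equation}\label{alphabeta}
\alpha_j=2\ell-\frac{\tau j}{k+j},\qquad\beta_j=2\ell-4j+\frac{\tau j}{k-j}.
\end{equation}

\begin{lem}\label{positive}
There is $c_0>0$ such that $\mathcal F_2(v)\geq c_0\|v\|_{L^2}^2$ whenever $v_k\in\R$.
\end{lem}

\begin{proof}
We have $\alpha_j\geq2\ell-\tau>0$ for every $j$. If $\sigma=1$, the coefficient of $|v_1|^2$ is
positive because $k\geq2$. It remains to check the finitely many blocks $(v_{k+j},v_{k-j})$ with
$1\leq j<\ell$. They occur only when $\ell\geq2$, and then $k>2\sigma$ and $\tau=k$. By the
Appendix,
\begin{equation}\label{det1}
\alpha_j\beta_j-4(\ell-j)^2=\frac{j^2}{k^2-j^2}\Big((k-2j)^2+2k(k-2\sigma)\Big)>0 .
\end{equation}
So each block is positive definite.
\end{proof}

\subsection{The cubic term}
The energy space does not embed in $L^\infty$. The direct bound
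$|\mathcal F_3(v)|\lesssim\|v\|_{L^2}E(v)^{1/2}$ has the same order as $\mathcal N(v)$, so it is
not sufficient. The sum over $\kappa$ in \eqref{E} supplies the missing small factor.

\begin{lem}\label{cubic}
For every integer $L\geq k$,
\[
|\mathcal F_3(v)|\leq\frac12E(v)+\frac{32\ell^2}{L}\|v\|_{L^2}^2+16\ell L\|v\|_{L^2}^3 .
\]
\end{lem}

\begin{proof}
Choose $N\in(L,2L]$ with $\|\Pi_Nv\|_{L^4}^4\leq E(v)/L$. For $\kappa\leq k$, we have
$\|\Pi_\kappa v-\Pi_Nv\|_{L^\infty}\leq\sqrt{2L}\,\|v\|_{L^2}$. Therefore
\[
\|\Pi_\kappa v\|_{L^4}^2\leq2\big(E(v)/L\big)^{1/2}+4L\|v\|_{L^2}^2 .
\]
Insert this in $|\mathcal F_3(v)|\leq4\ell\|v\|_{L^2}\max_\kappa\|\Pi_\kappa v\|_{L^4}^2$ and
apply Young's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\begin{proof}
In Lemma \ref{cubic}, fix $L$ so that $32\ell^2/L\leq c_0/4$. Then choose $r\in(0,\frac12)$ so
that $16\ell Lr\leq c_0/4$. By \eqref{expansion} and Lemma \ref{positive}, there are $c_1,C_1>0$
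such that, for $\|v\|_{L^2}\leq r$,
\begin{align}
\mathcal F(\e_k+v)-\mathcal F(\e_k)&\leq C_1\mathcal N(v),\label{upper}\\
\mathcal F(\e_k+v)-\mathcal F(\e_k)&\geq c_1\mathcal N(v)\qquad\text{if }v_k\in\R.\label{lower}
\end{align}
Put $d(t)=\inf_\theta\|e^{-i\theta}u(t)-\e_k\|_{L^2}$, which is continuous in $t$. As long as
$d(t)\leq r$, the infimum is attained at $\theta=\arg a_k(t)$. The corresponding
$v(t)=e^{-i\theta}u(t)-\e_k$ has a real $k$-th coefficient. Hence
\[
c_1d(t)^2\leq c_1\mathcal N(v(t))\leq\mathcal F(u(0))-\mathcal F(\e_k)\leq C_1\mathcal N(u(0)-\e_k).
\]
If $r_k$ is small enough, then $d(0)<r$ and this inequality gives $d(t)\leq r/2$. By continuity
it holds at all times.
\end{proof}

\noindent Inequality \eqref{lower} also identifies the plane waves in the constrained
minimization problem of \cite[Section 5.3]{CDG}.

\begin{cor}
If $\sigma=0$, then $\e_k$ is a strict local minimizer of $E$, modulo phase, under the
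constraints $P=1$ and $M=1/k$. Locality refers to the $L^2$ topology. If $\sigma=1$ and
$k\geq2$, the same holds under the additional constraint $a_1=0$.
\end{cor}

\section{Long time $H^s$-stability}\label{long}
If $k=\sigma=1$, then $v=u-a_1\e_1$ solves \eqref{F} itself. Lemma \ref{quartic} gives
$\big|\frac{d}{dt}\|v\|_{H^s}^2\big|\lesssim\|v\|_{H^s}^4$, which proves Theorem \ref{T2} in that
case. We therefore assume $\ell\geq1$.

Until the last step $u$ is smooth. Implicit constants depend only on $k$ and $s$. We change
notation slightly and write
\[
u=A\e_k+v,\qquad A=a_k,\qquad v_k=0,\qquad\rho=|A|^2,\qquad X=\|v\|_{H^s}.
\]
We set $v_n=0$ for $n\leq0$. Since $\mathcal N(u_0-\e_k)\lesssim\delta^2$, Theorem \ref{T1} gives
\begin{equation}\label{low}
\|v(t)\|_{L^2}+|\rho(t)-1|\lesssim\delta
\end{equation}
on the whole interval of existence. We work at times when $X\leq1$.

\subsection{The equation of the perturbation}
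In \eqref{Fourier}, sort the terms by the number of inputs $n_1,n_2,n_3$ equal to $k$. This gives
\begin{equation}\label{A}
\dot A=ik\ell\rho A+O(X^2)
\end{equation}
and, for $p\neq k$,
\begin{equation}\label{v}
\dot v_p=ip\Big(2\big(\min(p,k)-\sigma\big)\rho\,v_p
+\big(\min(p,2k-p)-\sigma\big)_+A^2\bar v_{2k-p}\Big)+Q_p .
\end{equation}
Here $Q_p$ collects the terms with at least two factors $v$. Because all frequencies are
positive, the conjugate term is absent at high frequency:
\begin{equation}\label{high}
\dot v_p=2i\ell\rho p\,v_p+Q_p,\qquad p\geq2k .
\end{equation}
The term $Q$ loses one derivative. The loss comes only from transport by the real velocity
field with Fourier coefficients
\[
U_h=\sum_{\substack{n-n'=h\\(n,n')\neq(k,k)}}\big(\min(n,n')-\sigma\big)a_n\bar a_{n'},
\qquad U_{-h}=\overline{U_h}.
\]
Let $\chi(h,p)=1$ if $|h|\leq p/8$, and $\chi(h,p)=0$ otherwise.

\begin{lem}\label{para}
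We have $\sum_h(1+|h|)|U_h|\lesssim X$. For $p\neq k$,
\begin{equation}\label{Q}
Q_p=2ip\sum_h\chi(h,p)\,U_hv_{p-h}+R_p,\qquad\|R\|_{H^s}\lesssim X^2 .
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from $(1+|n-n'|)\min(n,n')\leq nn'$.

If $p<16k$, then $Q_p$ and the sum in \eqref{Q} are both $O(X^2)$. Let $p\geq16k$. In the sum
defining $Q_p$ we have $\max(n_1,n_2)>p/2$, and by symmetry we may take $n_1\geq n_2$. The terms
with $n_2,n_3\leq p/8$ have $\mu=\min(n_2,n_3)-\sigma$. They coincide with the terms of the sum
in \eqref{Q} for which $n,n'\leq p/8$.

Every other term, in either sum, has $n_1\geq p/2$ and $\max(n_2,n_3)>p/8$. Here we write
$(n_1,n_2,n_3)=(p-h,n,n')$ for the sum in \eqref{Q}. In particular two of its factors belong to
$v$. Its coefficient, multiplied by $p^s$, is
\[
O\big(p^{s+1}\min(n_2,n_3)\big)=O(n_1^sn_2n_3).
\]
Young's inequality bounds the $H^s$ norm of these terms by
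$C\|v\|_{H^s}\|v\|_W\|u\|_W\lesssim X^2$.
\end{proof}

\subsection{The cubic part of the energy flux}
Take
\[
m(n)=n^{2s+1}\mathbf 1_{n\geq4k},\qquad\mathcal E_2=\sum_{n\geq4k}n^{2s}|v_n|^2 .
\]
This weight satisfies the hypothesis of Lemma \ref{quartic}. By \eqref{low},
\begin{equation}\label{X}
\mathcal E_2\leq X^2\leq\mathcal E_2+C_0\delta^2 .
\end{equation}
Apply \eqref{weighted}. If at least two indices equal $k$, then $\Delta m=0$: either the indices
are equal in pairs, or all of them are less than $2k$. The terms with no index equal to $k$ are
$O(X^4)$ by Lemma \ref{quartic}. The four possible positions of a single index $k$ contribute
equally. Thus
\begin{equation}\label{flux}
\dot{\mathcal E}_2=\mathcal G+O(X^4),
\end{equation}
where
\[
\mathcal G=2\Im\sum_{n_1+n_2=n_3+k}\big(m(n_1)+m(n_2)-m(n_3)\big)\,\mu\,
\bar Av_{n_1}v_{n_2}\bar v_{n_3}.
\]
The terms with $n_1,n_2<2k$ vanish, since then $n_3<3k$. So
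$\mathcal G=\mathcal G^{\rm hi}+\mathcal G^{\rm lo}$, according to whether both or only one of
$n_1,n_2$ is at least $2k$.

For a symbol $b$, define
\[
\mathcal T_b(f,g,w)=\sum_{n_1,n_2\geq2k}b(n_1,n_2)f_{n_1}g_{n_2}\bar w_{n_1+n_2-k}.
\]
Then
\begin{equation}\label{Ghi}
\mathcal G^{\rm hi}=2\ell\,\Im\big(\bar A\,\mathcal T_{b_0}(v,v,v)\big),\qquad
b_0(n_1,n_2)=m(n_1)+m(n_2)-m(n_1+n_2-k).
\end{equation}
In $\mathcal G^{\rm lo}$ the small index is $k\pm j$ with $1\leq j<k$. Put
\[
y_j=\bar Av_{k+j},\qquad z_j=A\bar v_{k-j},\qquad
c_j(n)=\big(m(n)-m(n+j)\big)\mathbf 1_{n\geq2k}.
\]
Conjugating the terms with index $k-j$, we find
\begin{equation}\label{Glo}
\mathcal G^{\rm lo}=4\Im\sum_{j=1}^{k-1}\big(\ell y_j+(\ell-j)z_j\big)S_j,\qquad
S_j=\sum_nc_j(n)v_n\bar v_{n+j}.
\end{equation}

\subsection{Homological equation}
By \eqref{A} and \eqref{high}, each monomial $\bar Av_{n_1}v_{n_2}\bar v_{n_3}$ of
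$\mathcal G^{\rm hi}$ has the linear frequency
\begin{equation}\label{freq}
\rho\big(2\ell(n_1+n_2-n_3)-k\ell\big)=\rho k\ell\neq0 .
\end{equation}
The sum $S_j$ has the linear frequency $-2\ell j\rho$. To remove $\mathcal G^{\rm lo}$, we need to
know that no sideband mode travels at the speed of the high modes.

\begin{lem}\label{homological}
For $1\leq j<k$ there is a linear combination $W_j$ of $y_j$ and $z_j$, with constant
coefficients, such that
\[
\dot W_j=\rho\big(2i\ell jW_j+\ell y_j+(\ell-j)z_j\big)+O(X^2).
\]
\end{lem}

\begin{proof}
Equations \eqref{A} and \eqref{v} give
\[
\frac{d}{dt}\binom{y_j}{z_j}=i\rho\,(2\ell j+L_j)\binom{y_j}{z_j}+O(X^2),
\]
where
\[
L_j=\begin{pmatrix}k\ell&(k+j)(\ell-j)\\-(k-j)(\ell-j)&2j(k-j)-k\ell\end{pmatrix}.
\]
It suffices to find a row vector $w$ with $iwL_j=(\ell,\ell-j)$, and to set
$W_j=w\,(y_j,z_j)^T$. If $j<\ell$, the Appendix gives
\begin{equation}\label{det2}
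\det L_j=-j^2\big((\ell-j)^2+k(k-2\sigma)\big)<0,
\end{equation}
so $w$ exists. The only other case is $\sigma=1$ and $j=\ell$. There $w=(-i/k,0)$ works.
\end{proof}

\noindent We define the cubic correction by
\begin{equation}\label{E3}
\mathcal E_3=-\frac2k\Re\big(\bar A\,\mathcal T_{b_0}(v,v,v)\big)+4\Im\sum_{j=1}^{k-1}W_jS_j .
\end{equation}

\subsection{Absence of derivative loss}
Set $B(n_1,n_2)=\min(n_1,n_2)\max(n_1,n_2)^{2s}$. We call a real symmetric symbol $b$, defined
for $n_1,n_2\geq2k$, \emph{regular} if
\begin{equation}\label{regular}
|b|\lesssim B,\qquad|b(n_1+h,n_2)-b(n_1,n_2)|\lesssim\frac{|h|}{n_1}B(n_1,n_2)
\quad\text{for }n_1>100k(1+|h|).
\end{equation}
The symbol $b_0$ is regular. The first bound follows from the hypothesis of Lemma
\ref{quartic}. For the second, $m$ is a pure power in the range concerned, and
\[
|\partial_{n_1}b_0|=|m'(n_1)-m'(n_1+n_2-k)|\lesssim n_2(n_1+n_2)^{2s-1}\lesssim B/n_1 .
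\]

\begin{lem}\label{noloss}
If $b$ is regular, then $|\mathcal T_b(f,g,w)|\lesssim\|f\|_{H^s}\|g\|_{H^s}\|w\|_{H^s}$ and
\begin{equation}\label{cancel1}
\big|\mathcal T_b(Q,v,v)+\mathcal T_b(v,Q,v)+\mathcal T_b(v,v,Q)\big|\lesssim X^4 .
\end{equation}
Moreover, for $1\leq j<k$, we have $|S_j|\lesssim X^2$ and
\begin{equation}\label{cancel2}
\Big|\sum_nc_j(n)\big(Q_n\bar v_{n+j}+v_n\bar Q_{n+j}\big)\Big|\lesssim X^3 .
\end{equation}
\end{lem}

\begin{proof}
In $\mathcal T_b$, the third index is comparable to $\max(n_1,n_2)$. Put the two large
frequencies in $H^s$ and the remaining one in $W$. This proves the trilinear bound. It also
shows that the part $R$ of $Q$ contributes $O(X^4)$ to \eqref{cancel1}.

Extend $b$ by zero, and insert the main term of \eqref{Q}. Shift $n_1$ by $h$ in the first sum
and $n_2$ by $h$ in the second. In the third, use $\overline{U_h}=U_{-h}$. With $p=n_1+n_2-k$,
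the total is
\[
2i\sum_{n_1,n_2,h}(d_1+d_2-d_3)\,U_hv_{n_1}v_{n_2}\bar v_{p+h},
\]
where
\begin{align*}
d_1&=(n_1+h)\,b(n_1+h,n_2)\,\chi(h,n_1+h),\\
d_2&=(n_2+h)\,b(n_1,n_2+h)\,\chi(h,n_2+h),\\
d_3&=p\,b(n_1,n_2)\,\chi(h,p).
\end{align*}
By symmetry we may assume $n_2\leq n_1$, so that $B=n_2n_1^{2s}$. Whenever one of the $d_i$ is
nonzero, we have $|h|\leq n_1/4$ and $p+h\simeq n_1$. Also
\[
|d_1|+|d_3|\lesssim n_1B,\qquad|d_2|\lesssim n_2B .
\]
We claim that
\begin{equation}\label{claim}
|d_1+d_2-d_3|\lesssim(1+|h|)\,B .
\end{equation}
This is immediate if $n_1\leq100k(1+|h|)$. Otherwise the cutoffs in $d_1$ and $d_3$ equal $1$.
Since $n_1+h-p=h+k-n_2$, the bounds \eqref{regular} give
\[
d_1-d_3=-n_2\,b(n_1,n_2)+O\big((1+|h|)B\big).
\]
If $n_2\leq100k(1+|h|)$, then $d_2$ and $n_2b(n_1,n_2)$ are both $O((1+|h|)B)$. If not, the
cutoff in $d_2$ equals $1$, and \eqref{regular} in the second variable gives
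$d_2=n_2b(n_1,n_2)+O(|h|B)$. This proves \eqref{claim}. The total is therefore bounded by
\[
C\sum_h(1+|h|)|U_h|\;\|v\|_W\|v\|_{H^s}^2\lesssim X^4 .
\]

For the last two estimates, note that $|c_j(n)|\lesssim n^{2s}$. This bounds $S_j$ and the
contribution of $R$ to \eqref{cancel2}. After the same shifts, the main term of \eqref{Q}
contributes
\[
2i\sum_{n,h}\Big((n+h)c_j(n+h)\chi(h,n+h)-(n+j)c_j(n)\chi(h,n+j)\Big)U_hv_n\bar v_{n+j+h}.
\]
The bracket is supported in $|h|\leq n/4$. It is $O((1+|h|)n^{2s})$: this is clear if
$n\leq100k(1+|h|)$, and follows from the mean value theorem otherwise. Hence the sum is $O(X^3)$.
\end{proof}

\begin{prop}\label{modified}
As long as $X\leq1$,
\[
|\mathcal E_3|\lesssim X^3,\qquad
\Big|\frac{d}{dt}(\mathcal E_2-\mathcal E_3)\Big|\lesssim X^4+\delta X^3 .
\]
\end{prop}

\begin{proof}
Lemma \ref{noloss} gives $|\mathcal E_3|+|\mathcal G|\lesssim X^3$. By \eqref{A}, \eqref{high},
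\eqref{freq} and \eqref{cancel1},
\[
\frac{d}{dt}\big(\bar A\,\mathcal T_{b_0}(v,v,v)\big)
=i\rho k\ell\,\bar A\,\mathcal T_{b_0}(v,v,v)+O(X^4).
\]
By \eqref{high} and \eqref{cancel2}, $\dot S_j=-2i\ell j\rho S_j+O(X^3)$. Lemma
\ref{homological} then yields
\[
\frac{d}{dt}(W_jS_j)=\rho\big(\ell y_j+(\ell-j)z_j\big)S_j+O(X^4).
\]
Comparing \eqref{E3} with \eqref{Ghi} and \eqref{Glo}, we get
$\dot{\mathcal E}_3=\rho\,\mathcal G+O(X^4)$. We conclude with \eqref{flux} and \eqref{low}.
\end{proof}

\subsection{End of the proof of Theorem \ref{T2}}
\begin{proof}
Let $u_0$ be smooth, and set $K_0^2=4(C_0+3)$, with $C_0$ from \eqref{X}. Suppose that
$X\leq K_0\delta\leq1$ on an interval $[0,T]$. Since $\mathcal E_2(0)\leq\delta^2$, Proposition
\ref{modified} and \eqref{X} give, on that interval,
\[
X^2\leq(C_0+1)\delta^2+CK_0^3\delta^3+CK_0^4\delta^4T .
\]
Choose $\delta_0$ and $c$ so that $CK_0^3\delta_0\leq1$ and $CK_0^4c\leq1$. If
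$T\leq c\delta^{-2}$, we obtain $X\leq K_0\delta/2$. By continuity, Theorem \ref{known} and
persistence of regularity, the solution exists up to time $c\delta^{-2}$ and satisfies this
bound. Finally, by \eqref{low},
\[
\inf_\theta\|u-e^{i\theta}\e_k\|_{H^s}\leq X+k^s\big||A|-1\big|\lesssim\delta .
\]
Negative times follow from the symmetry $u(t,x)\mapsto\overline{u(-t,-x)}$.

For $u_0\in H^s_+$, apply this to the Fourier truncations of $u_0$. The argument only used that
the initial distance is at most $\delta$, so the resulting solutions obey a uniform bound in
$H^s$ for $|t|\leq c\delta^{-2}$. By the equation and compactness, a subsequence converges in
$C_tH^{s'}$, for $\frac32<s'<s$, to a solution with the same bound. By uniqueness in $H^{s'}$,
this limit coincides with the $H^s$ solution wherever the latter exists. The bound and Theorem
\ref{known} then extend the $H^s$ solution to the whole interval.
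\end{proof}

\section{Comparison with the super compact Zakharov equation}\label{comparison}
The dispersion in \eqref{Z} changes the picture for $k\geq2$. It adds the term
$\gamma\sum n^{-1/2}|a_n|^2$ to the Hamiltonian, and small wave trains are subject to the
Benjamin--Feir instability. So Section \ref{orbital} does not carry over in general. For $k=1$
there is no lower sideband, and the dispersion has the same sign as the frequency \eqref{freq}.
This is why Theorem \ref{T3} is uniform in $\gamma$.

\begin{proof}[Proof of Theorem \ref{T3}]
We follow Section \ref{long} with $k=\ell=1$ and $\sigma=0$. Equation \eqref{Z} conserves $P$
and $M$. Hence $\|v\|_{L^2}^2\leq2(P-M)\leq2\delta^2$ and $\rho=P-\|v\|_{L^2}^2=1+O(\delta)$,
which is \eqref{low}. The dispersion does not affect \eqref{weighted} or Lemma \ref{para}. There
is no term $\mathcal G^{\rm lo}$. The frequency \eqref{freq} becomes $\rho+\gamma\omega$, with
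\[
\omega(n_1,n_2)=\sqrt{n_1}+\sqrt{n_2}-\sqrt{n_1+n_2-1}-1 .
\]
For $2\leq n_2\leq n_1$,
\[
\omega=\int_1^{n_2}\Big(\frac1{2\sqrt t}-\frac1{2\sqrt{t+n_1-1}}\Big)dt\gtrsim\sqrt{n_2},
\qquad
|\partial_{n_1}\omega|\lesssim\frac{n_2}{n_1^{3/2}},\qquad
|\partial_{n_2}\omega|\lesssim\frac1{\sqrt{n_2}} .
\]
Thus $|\partial_{n_i}\omega|\lesssim\omega/n_i$ for $i=1,2$. It follows that the symbols
\[
b_\gamma=\frac{b_0}{1+\gamma\omega}
\]
satisfy \eqref{regular} uniformly in $\gamma\geq0$. Put
$\mathcal E_3=-2\Re\big(\bar A\,\mathcal T_{b_\gamma}(v,v,v)\big)$. Since
$(\rho+\gamma\omega)b_\gamma=b_0+(\rho-1)b_\gamma$, Lemma \ref{noloss} gives
\[
|\mathcal E_3|\lesssim X^3,\qquad\dot{\mathcal E}_3=\mathcal G+O(X^4+\delta X^3),
\]
with constants independent of $\gamma$. So Proposition \ref{modified} holds, and the continuity
argument used for Theorem \ref{T2} applies unchanged.
\end{proof}

\section{Appendix}
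We verify \eqref{det1} and \eqref{det2}. From \eqref{alphabeta},
\[
\alpha_j\beta_j=4\ell^2-8\ell j
+\tau j\,\frac{2\ell(k+j)-(2\ell-4j)(k-j)}{k^2-j^2}-\frac{\tau^2j^2}{k^2-j^2}.
\]
The numerator of the middle fraction is $4j(k+\ell-j)$. Subtracting $4(\ell-j)^2$ gives
\[
\alpha_j\beta_j-4(\ell-j)^2=\frac{j^2}{k^2-j^2}\Big(4\tau(k+\ell-j)-\tau^2-4(k^2-j^2)\Big).
\]
For $\tau=k$, the last factor equals $(k-2j)^2+2k(2\ell-k)$. Since $2\ell-k=k-2\sigma$, this is
\eqref{det1}. Next,
\begin{align*}
\det L_j&=k\ell\big(2j(k-j)-k\ell\big)+(k^2-j^2)(\ell-j)^2\\
&=j^2\big(k^2-2k\ell-(\ell-j)^2\big),
\end{align*}
which is \eqref{det2}.

\end{document}
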